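\documentclass{amsart}

\usepackage{amssymb, amsthm, amsmath}

\newcommand{\prb}[1]{\mathbb{P}(#1)}
\newcommand{\mean}[1]{\mathbb{E}(#1)}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{Short proofs for consensus times on a connected graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In their study of consensus on graphs, Haslegrave and Puljiz proved that the symmetrised mean duration of gambler's ruin with symmetric delays increases with $p\in[0,1/2]$. We give a short proof. Identifying the two absorbing states and taking a discrete Fourier transform expresses this mean as a sum in which every term is visibly monotone. We also give a direct proof of their upper bound on the consensus time for $p=0$.

\textit{AMS: 60G50; 60J10; 60K35.}
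\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a connected graph on $n\geq 2$ vertices, each of which is either \textit{active} or \textit{inactive}. Unless stated otherwise, the initial states are decided by independent fair coins. In every step we sample a uniformly random edge. The edge is \textit{significant} if its ends disagree, and in that case they both become inactive with probability $p$ and both become active otherwise. We are interested in the time $T$ at which all vertices first agree.

This is the two-strategy case of a process introduced by Haslegrave and Puljiz \cite{HP}. On the complete graph, the number of active vertices performs a gambler's ruin with delays which depend on the state. The result of \cite{HP} with the longest proof, and our main subject, says that for symmetric delays and a symmetric start the game lasts longer on average as it becomes fairer \cite[Theorems 16 and 17]{HP}. The only proof we know of is the original one. It solves the recurrence for the mean, extracts the coefficient of each reciprocal delay parameter, removes a factor by means of an auxiliary monotonicity lemma, and handles the remaining combination of hyperbolic functions by two differentiations and a case distinction.

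In Section \ref{GR} we prove the theorem in full, and with strict monotonicity, by regarding the state space as a cycle. The only tool is the inversion formula for the discrete Fourier transform. No derivatives or auxiliary inequalities are needed, and $p=1/2$ requires no separate treatment.

The remaining sections are independent of Section \ref{GR} and concern the two extremal results of \cite{HP}. In Section \ref{UB} we obtain the bound $\mean{T}<n^2\log n+n$ for $p=0$ from a first moment calculation, which replaces the analysis of coupon collecting with dependent geometric targets. In Section \ref{Reg} we record a compact version of the proof that $K_n$ is the fastest regular graph; there the argument is that of Haslegrave and Puljiz, and only the bookkeeping differs.

\section{Gambler's ruin on a cycle}\label{GR}
Fix $p\in[0,1/2]$ and $\gamma_1,\dots,\gamma_{n-1}\in(0,1]$. \textit{Gambler's ruin with delays} is the Markov chain on $\{0,\dots,n\}$ which is absorbed at $0$ and $n$, and from any other state $k$ moves to $k-1$ with probability $p\gamma_k$, moves to $k+1$ with probability $(1-p)\gamma_k$, and otherwise stays at $k$. The delays are \textit{symmetric} if $\gamma_k=\gamma_{n-k}$ for all $k$. Let $E_k$ be the mean absorption time from $k$, which is finite because the chain is finite and absorption is possible from every state. Then $E_0=E_n=0$, and conditioning on the first step gives
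\begin{equation}\label{rec}
E_k-pE_{k-1}-(1-p)E_{k+1}=1/\gamma_k\qquad(0<k<n).
\end{equation}

Several related results are known in the absence of delays. For a game started at $n/2$, Evans, Pek\"oz and Righter \cite{EPR} show that the duration increases stochastically with $p$. For general $k$, the sum $E_k+E_{n-k}$ is a commute time of the biased walk on the $n$-cycle, so it is largest at $p=1/2$ by a comparison theorem of Doyle and Steiner \cite{DS}. Computing hitting times on a cycle by Fourier transform is a standard technique. We follow the same steps as Zhang \cite[Section 3]{Zhang}, whose Theorem 3.1 implies the next lemma when every $\gamma_k$ is $1$. The additional observation here is that arbitrary symmetric delays do nothing more than attach a non-negative weight to each frequency.

\begin{lemma}\label{formula}
Suppose that the delays are symmetric, and put
\[
\theta_j=\frac{2\pi j}{n},\qquad W_j=\sum_{l=1}^{n-1}\frac{1-\cos l\theta_j}{\gamma_l}\,.
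\]
Then for $0\leq k\leq n$,
\begin{equation}\label{main}
E_k+E_{n-k}=\frac2n\sum_{j=1}^{n-1}\frac{W_j\,(1-\cos k\theta_j)}{(1-\cos\theta_j)+(1-2p)^2(1+\cos\theta_j)}\,.
\end{equation}
\end{lemma}
\begin{proof}
Since $E_0=E_n$, we may read subscripts modulo $n$. For a function $f$ on $\mathbb{Z}/n\mathbb{Z}$ write $\hat f_j=\sum_k f_k\ee^{-\ii k\theta_j}$, so that $f_k=\frac1n\sum_j\hat f_j\ee^{\ii k\theta_j}$.

Let $w_k$ be the left-hand side of \eqref{rec}, now defined for $k=0$ as well. Summing around the cycle gives $\sum_k w_k=0$, so
\[
\hat w_j=\sum_{l=0}^{n-1}w_l(\ee^{-\ii l\theta_j}-1)=\sum_{l=1}^{n-1}\frac{\ee^{-\ii l\theta_j}-1}{\gamma_l}=-W_j\,,
\]
where the sines cancel because $\gamma_l=\gamma_{n-l}$. On the other hand, the definition of $w$ gives
\[
\hat w_j=\big(1-p\ee^{-\ii\theta_j}-(1-p)\ee^{\ii\theta_j}\big)\hat E_j=\big(1-\cos\theta_j-\ii(1-2p)\sin\theta_j\big)\hat E_j\,.
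\]
For $0<j<n$ we have $\cos\theta_j\neq1$, and hence
\[
-\operatorname{Re}\hat E_j=\frac{W_j(1-\cos\theta_j)}{(1-\cos\theta_j)^2+(1-2p)^2\sin^2\theta_j}
=\frac{W_j}{(1-\cos\theta_j)+(1-2p)^2(1+\cos\theta_j)}\,.
\]
Finally, since $E_0=0$, the inversion formula gives
\[
E_k+E_{n-k}=E_k+E_{-k}-2E_0=-\frac2n\sum_{j=1}^{n-1}(1-\cos k\theta_j)\hat E_j\,,
\]
and taking real parts yields \eqref{main}.
\end{proof}

\subsection{Monotonicity in $p$}
The main theorem can now be read off.

\begin{theorem}[{\cite[Theorem 16]{HP}}]\label{mono}
For any symmetric delays and any $0\leq k\leq n$, the sum $E_k+E_{n-k}$ is a non-decreasing function of $p\in[0,1/2]$.
\end{theorem}
\begin{proof}
Each numerator in \eqref{main} is non-negative and independent of $p$. Each denominator is positive and non-increasing in $p\in[0,1/2]$.
\end{proof}

\begin{remark}
If $n\geq3$ and $0<k<n$, the term $j=1$ is strictly increasing, and so is the sum. In the remaining cases the sum does not depend on $p$.
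\end{remark}

The consequence for consensus follows as in \cite{HP}.

\begin{theorem}[{\cite[Theorem 17]{HP}}]
Let $G=K_n$, and take any initial distribution which is unchanged by exchanging the active and inactive states. Then $\mean{T}$ is a non-decreasing function of $p\in[0,1/2]$.
\end{theorem}
\begin{proof}
When $k$ vertices are active there are $k(n-k)$ significant edges. The number of active vertices is therefore a gambler's ruin with the symmetric delays $\gamma_k=k(n-k)/\binom n2$. Its initial distribution $\mu$ satisfies $\mu_k=\mu_{n-k}$, so $\mean{T}=\frac12\sum_{k=0}^n\mu_k(E_k+E_{n-k})$, and Theorem \ref{mono} applies.
\end{proof}

\section{An upper bound on the consensus time}\label{UB}
In this section $G$ is arbitrary and $p=0$, so the active set can only grow. Tracking its progress along shortest paths is a familiar way to bound broadcast times (see e.g.\ Alistarh, Rybicki and Voitovych \cite{ARV}). We do this until few inactive vertices are expected to remain, and then deal with those one at a time. Logarithms are natural.

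\begin{theorem}\label{upper}
If $p=0$ and $G$ has $N$ edges, then $\mean{T}<2N\log n+1<n^2\log n$.
\end{theorem}
\begin{proof}
Let $D_t(v)$ be the distance from a vertex $v$ to the active set at time $t$, taken to be $0$ if that set is empty. Fix $v$. For any integer $j\geq0$, the event $D_0(v)>j$ is impossible unless some vertex lies at distance more than $j$ from $v$. In that case at least $j+1$ vertices lie within distance $j$ of $v$, and the event requires them all to start inactive. Thus $\prb{D_0(v)>j}\leq2^{-j-1}$.

Before each step, nominate one edge by a fixed rule: if the current distance is positive, the last edge of a shortest path from $v$ to the active set, and otherwise any edge. Let $B$ count those of the first $t$ steps in which the nominated edge is sampled. Whatever the past, this happens with probability $1/N$, so $B$ is $\operatorname{Bin}(t,1/N)$ and is independent of the initial state. The distance never increases, and while positive it decreases at each step counted by $B$. Hence
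\[
\prb{D_t(v)>0}\leq\prb{D_0(v)>B}\leq\mean{2^{-B-1}}=\frac12\Big(1-\frac1{2N}\Big)^t\leq\frac12\ee^{-t/(2N)}\,.
\]

Take $t=\lceil2N\log(n/2)\rceil$, and let $R$ be the number of vertices with $D_t(v)>0$. Summing over $v$ gives $\mean{R}\leq1/2$. After time $t$, consensus requires exactly $R$ more activations. Each takes expected time at most $N$, since there is always a significant edge until consensus is reached. Therefore
\[
\mean{T}\leq t+N\mean{R}<2N\log(n/2)+1+N/2<2N\log n+1\,.
\]
The second inequality in the theorem follows from $2N\leq n^2-n$ and $n\log n>1$.
\end{proof}

\begin{remark}
Theorem \ref{upper} implies the bound $n^2\log n+n$ stated in \cite[Theorem 7]{HP}. The proof there ends with the inequality $n(n-1)(\log n+1)<n^2\log n+n$, which fails for $n\geq4$, so as written it gives only $n^2\log n+O(n^2)$.
\end{remark}

\section{The complete graph among regular graphs}\label{Reg}
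The proof in \cite{HP} of the last result is already short. We keep its conditioning, its induction and its use of Jensen's inequality, but count the edges inside a set rather than those leaving it. The induction then says simply that deleting a vertex with a bias towards low degree does not make a set sparser on average.

\begin{theorem}[{\cite[Theorem 2]{HP}}]
For every $p\in[0,1]$, the minimum of $\mean{T}$ over connected regular graphs on $n$ vertices is attained by $K_n$.
\end{theorem}
\begin{proof}
Let $G$ be $d$-regular, so that it has $\rho\binom n2$ edges, where $\rho=d/(n-1)$. If a set $U$ of $u$ vertices spans $e(U)$ edges, put $s(U)=e(U)-\rho\binom u2$. The number of edges leaving $U$ is
\begin{equation}\label{cut}
c(U)=du-2e(U)=\rho u(n-u)-2s(U)\,,
\end{equation}
so complementary sets have the same value of $s$.

Let $A_i$ be the active set after $i$ significant edges have been sampled. Decide the outcomes of these samples by coins tossed in advance, and condition on the coins and on $|A_0|$. This fixes the sizes $a_i=|A_i|$ and the number of changes until consensus, in a way which does not depend on $G$.

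We claim that $\mean{s(A_i)}\geq0$ for each $i$. Equality holds for $i=0$, as $A_0$ is a uniformly random set of its size. In passing from $A_i$ to $A_{i+1}$, the losing side $U$, whose size $u$ is fixed, gives up a vertex $v$ chosen with probability proportional to $d-\deg_{G[U]}(v)$. These weights decrease with $\deg_{G[U]}(v)$, so by Chebyshev's sum inequality the expected degree of $v$ in $G[U]$ is at most the average, $2e(U)/u$. Since $\binom{u-1}2=(1-2/u)\binom u2$, we get
\[
\mean{s(A_{i+1})\mid A_i}\geq(1-2/u)s(A_i)\,.
\]
Either $1-2/u\geq0$, or $u=1$ and $s(A_i)=0$, so the claim follows by induction.

When $0<a_i<n$, the mean wait for the next change is $\mean{\rho\binom n2/c(A_i)}$. By Jensen's inequality, \eqref{cut} and the claim, this is at least $\binom n2/(a_i(n-a_i))$, which is its value for $K_n$. Summing over $i$ and removing the conditioning completes the proof.
\end{proof}

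\end{document}
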